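\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\veps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\supp}{supp}

\title{Return time dimensions versus measure dimensions:\\
reverse inequalities and the complete set of relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mantica compared the generalized dimensions $D^\pm_\mu(q)$ of an ergodic measure in $\R^n$ with the dimensions $D^\pm_\tau(q)$ given by the moments of return times to balls. His theorem gives $D^\pm_\tau\le D^\pm_\mu$ for $q>0$ and leaves the two unrelated for $q\le0$. Under the same hypothesis, ergodicity, we prove that $D^+_\tau(q)\ge\min\{1,D^+_\mu(q)\}$ for all $q\le0$, together with three refinements. Consequently $D^+_\tau(0)=D^+_\mu(0)$ for every ergodic system on the line. In any dimension, if $D_\tau(q)$ exists and is constant in $q$, then $D_\mu=D_\tau$. We then show that our list of relations between upper dimensions is complete, by determining all pairs of functions $(D^+_\mu,D^+_\tau)$ on $\R$ that ergodic systems can produce. For $q<1$, no further relation appears if the dimensions are required to exist as limits.
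\end{abstract}

\section{Introduction: The Problem and Earlier Results}

Throughout, $X$ is a compact subset of $\R^n$, $T:X\to X$ is a Borel map and $\mu$ is an ergodic invariant probability measure. Let $\tau_A(x)=\inf\{j\ge1:T^jx\in A\}$. Kac's theorem \cite{petersen} states that
\begin{equation}\label{kac}
\int_A\tau_A\,d\mu=1\qquad\text{whenever }\mu(A)>0 .
\end{equation}
Following Grassberger \cite{grass} and Jensen \emph{et al.} \cite{jensen}, one may therefore try to compute the generalized dimensions $D_\mu(q)$ by using the return time of a point to a small ball around it in place of the inverse measure of that ball. The resulting exponents are the return time dimensions $D_\tau(q)$. They can differ from $D_\mu(q)$ when $q$ is large \cite{hlmv}.

Mantica \cite{mantica} asked which relations between the two families follow from ergodicity alone. His main theorem, recalled in Sect.~\ref{secdef}, shows that $D_\tau(q)\le D_\mu(q)$ for $q>0$. For $q\le0$, the range where return times are of most practical interest, it does not compare $D_\tau(q)$ with $D_\mu(q)$. He also left open whether the two always agree on $(q_c,2)$, where $q_c\le0$ is the index below which the moments of return times diverge.

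The sharper results known to us make additional assumptions. For cylinders in shift spaces, the return time spectrum has been computed for Gibbs measures and for decoupled measures \cite{cu,aacg,cr}. For balls, there are large deviation estimates on conformal repellers \cite{crs}, and the spectrum of hitting times is known under an exponential law with error terms \cite{caby}. The pointwise theory is similar. Upper bounds on recurrence rates in terms of dimension hold in general \cite{bosh,bs}, while lower bounds use hyperbolicity, positive entropy or rapid mixing \cite{bs,stv,saussol}.

In this paper we keep Mantica's generality. We prove lower bounds on return time dimensions for $q\le0$. We then show that, once these are added to his theorem, no relation between upper measure and return time dimensions is missing. The second statement solves an inverse problem. For measures alone, the inverse problem for the $L^q$-spectrum was solved by Barral \cite{barral}, and like him we build our examples from elementary pieces placed at different scales.

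\section{Definitions, Plan of the Paper and Summary of Results}\label{secdef}

Balls $B_\veps(x)$ are open and refer to the maximum norm. Neither choice affects the dimensions. Write $\tau_\veps(x)=\tau_{B_\veps(x)}(x)$. As in \cite{mantica}, the symbol $\sigma$ stands for $\mu$ or $\tau$. Put
\[
\psi^\mu_\veps(x)=\frac1{\mu(B_\veps(x))},\qquad \psi^\tau_\veps(x)=\tau_\veps(x),\qquad
\Gamma_\sigma(\veps,q)=\int(\psi^\sigma_\veps)^{1-q}\,d\mu .
\]
We use the power means $K_\sigma(\veps,q)=\Gamma_\sigma(\veps,q)^{1/(1-q)}$, with $K_\sigma(\veps,1)=\exp\int\log\psi^\sigma_\veps\,d\mu$. They take values in $[1,\infty]$ and are non-increasing in $\veps$ and in $q$. The upper and lower dimensions are
\[
D^+_\sigma(q)=\limsup_{\veps\to0}\frac{\log K_\sigma(\veps,q)}{\log(1/\veps)},\qquad
D^-_\sigma(q)=\liminf_{\veps\to0}\frac{\log K_\sigma(\veps,q)}{\log(1/\veps)} .
\]
The box dimensions $\Delta^\pm_\sigma(\theta,q)$ are defined in the same way, with $B_\veps(x)$ replaced by the cube of side $\veps$ of a grid $\theta$ that contains $x$. Mantica's theorem \cite[Theorem 3]{mantica} states that, for every grid,
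\begin{gather}
D^\pm_\tau(q)\le\Delta^\pm_\tau(\theta,q)\le\Delta^\pm_\mu(\theta,q)=D^\pm_\mu(q)\qquad(q>0),\label{old1}\\
\Delta^\pm_\tau(\theta,q)\ge\Delta^\pm_\mu(\theta,q)\ge D^\pm_\mu(q),\qquad
\Delta^\pm_\tau(\theta,q)\ge D^\pm_\tau(q)\qquad(q\le0),\label{old2}
\end{gather}
and $\Delta^\pm_\tau(\theta,0)=\Delta^\pm_\mu(\theta,0)$. These last numbers are the upper and lower box-counting dimensions $d^\pm$ of $\supp\mu$. In particular $D^\pm_\sigma(0)\le d^\pm\le n$.

Section~\ref{secgen} collects properties of each family of dimensions taken separately. Section~\ref{seckac} derives from \eqref{kac} a lower bound for return times, by averaging over radii. Section~\ref{secineq} turns this bound into inequalities between dimensions, in which the value one appears as a threshold. Section~\ref{secshort} shows that the threshold rises when short returns are rare. The main results are in Sect.~\ref{secmain}: Theorem~\ref{thmain} lists the new relations, and Theorem~\ref{thcomplete} says that for upper dimensions there are no others. The constructions needed for Theorem~\ref{thcomplete} follow the conclusions, in Sects.~\ref{seccycles} and~\ref{secproof}.

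\section{General Properties of the Dimensions}\label{secgen}

A $\delta$-packing is a family of disjoint balls $B_\delta(z_i)$ with centres in $\supp\mu$. For $q\le0$, let $S(\delta,q)$ be the supremum of $\sum_i\mu(B_\delta(z_i))^q$ over all $\delta$-packings. Define $\hat D^\pm(q)$ like $D^\pm_\sigma(q)$, with $S^{1/(1-q)}$ in place of $K_\sigma$. Thus $\hat D^\pm(0)=d^\pm$. The comparison of packing sums with integrals for negative $q$ goes back to Germinet and Tcheremchantsev \cite{gt}. We prove the version that we need.

\begin{lemma}\label{lempack}
For $q\le0$ one has $D^\pm_\mu(q)\le\hat D^\pm(q)$. If $D^+_\mu(p)<\infty$ for some $p<0$, then $D^+_\mu(q)=\hat D^+(q)$ for all $q\le0$.
\end{lemma}

\begin{proof}
For a maximal $\delta$-packing the balls $B_{2\delta}(z_i)$ cover $\supp\mu$, and $B_{4\delta}(x)\supset B_{2\delta}(z_i)$ for $x\in B_{2\delta}(z_i)$. Hence $\Gamma_\mu(4\delta,q)\le\sum_i\mu(B_{2\delta}(z_i))^q\le S(\delta,q)$.

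For the converse, fix $z\in\supp\mu$ and put $v(\rho)=-\log\mu(B_\rho(z))$. Since $B_\veps(x)\subset B_{\rho+\veps}(z)$ for $x\in B_\rho(z)$,
\begin{equation}\label{annulus}
\int_{B_\rho(z)}\mu(B_\veps(x))^{q-1}d\mu(x)\ge\exp\big((1-q)v(\rho+\veps)-v(\rho)\big).
\end{equation}
By hypothesis $\Gamma_\mu(\veps,p)\le\veps^{-A}$ for some $A$ and all $\veps\le1/2$. Therefore $(1-p)v(\rho+\veps)\le v(\rho)+A\log(1/\veps)$. Iterate this along the radii $(1+2^{-j})\delta/4$, $j\ge0$, at which $v$ is bounded by $v(\delta/4)<\infty$. For $\delta\le1/2$ we get
\[
v(\delta/2)\le\sum_{j\ge0}(1-p)^{-j-1}A\log(2^{j+3}/\delta)\le k:=\lceil A'\log(1/\delta)\rceil,
\]
with $A'>0$ independent of $z$. Put $\veps=\delta/(2k)$. One of the radii $\rho=\delta/2+j\veps$, $0\le j<k$, satisfies $v(\rho)-v(\rho+\veps)\le1$. For this radius the right side of \eqref{annulus} is at least $e^{-1}\mu(B_\delta(z))^q$. Summing over a packing gives $S(\delta,q)\le e\,\Gamma_\mu(\delta/(2k),q)$.
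\end{proof}

\begin{lemma}\label{lemshape}
The functions $D^\pm_\sigma$ are non-increasing, and $(1-q)D^+_\sigma(q)$ is convex on $(-\infty,1]$. The function $(q-1)D^+_\tau(q)$ is non-decreasing on $(1,\infty)$. The function $(q-1)D^+_\mu(q)/q$ is non-decreasing on $(-\infty,0)$ and on $(1,\infty)$.
\end{lemma}

\begin{proof}
The first three statements hold because $K_\sigma$ is non-increasing in $q$, $\log\Gamma_\sigma$ is convex in $q$, and $\Gamma_\tau$ is non-increasing in $q$. For the last, express $D^+_\mu$ by box sums when $q>1$, using \eqref{old1}, and by packing sums when $q<0$, using Lemma~\ref{lempack}. Then recall that $(\sum_ix_i^t)^{1/t}$ is non-increasing in $t>0$.
\end{proof}

\section{Kac Theorem in Reverse}\label{seckac}

By \eqref{kac}, the integral of $\tau_{2\delta}$ over a ball of radius $\delta$ is at most one. It can be much smaller, because an orbit may leave the ball in small steps. A lower bound is recovered by averaging over all smaller radii.

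\begin{lemma}\label{lemreverse}
For $\sigma=\mu,\tau$, every $z\in\supp\mu$ and every $\delta>0$,
\[
\frac1\delta\int_0^\delta d\veps\int_{B_\delta(z)}\psi^\sigma_\veps\,d\mu\ \ge\ 1 .
\]
\end{lemma}

\begin{proof}
Let $0<\rho<\delta$. For $x\in B_\rho(z)$, the ball with centre $x$ and radius $\rho-|x-z|$ lies in $B_\rho(z)$. Hence
\[
\int_{B_\rho(z)}\psi^\sigma_{\rho-|x-z|}(x)\,d\mu(x)\ge1 .
\]
This is immediate for $\sigma=\mu$ and follows from \eqref{kac} for $\sigma=\tau$. Integrate over $\rho\in(0,\delta)$, exchange the integrals, and substitute $\veps=\rho-|x-z|$.
\end{proof}

\section{Inequalities between Measure and Return Time Dimensions}\label{secineq}

\begin{proposition}\label{propone}
For $q\le0$, $\delta>0$ and $\sigma=\mu,\tau$,
\begin{equation}\label{hardy}
S(\delta,q)^{1/(1-q)}\le\frac1\delta\int_0^\delta K_\sigma(\veps,q)\,d\veps .
\end{equation}
Consequently $D^+_\sigma(q)\ge\min\{1,\hat D^+(q)\}$. If $D^+_\sigma(q)<1$, then also
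\begin{equation}\label{lowerhat}
\hat D^-(q)\le\frac{D^-_\sigma(q)}{1-D^+_\sigma(q)+D^-_\sigma(q)} .
\end{equation}
\end{proposition}

\begin{proof}
For a $\delta$-packing put
\begin{equation}\label{defZ}
\mu_i=\mu(B_\delta(z_i)),\qquad m_i(\veps)=\int_{B_\delta(z_i)}\psi^\sigma_\veps\,d\mu,\qquad
Z(\veps,q)=\sum_i\mu_i^q\,m_i(\veps)^{1-q}.
\end{equation}
By Lemma~\ref{lemreverse}, the mean of each $m_i$ over $(0,\delta)$ is at least one. Minkowski's integral inequality, with exponent $1-q\ge1$ and weights $\mu_i^q$, gives
\begin{equation}\label{mink}
\Big(\sum_i\mu_i^q\Big)^{1/(1-q)}\le\frac1\delta\int_0^\delta Z(\veps,q)^{1/(1-q)}d\veps .
\end{equation}
Jensen's inequality on each ball gives $Z(\veps,q)\le\Gamma_\sigma(\veps,q)$. This proves \eqref{hardy}.

Suppose that $D^+_\sigma(q)<a<1$. Then the right side of \eqref{hardy} is $O(\delta^{-a})$, so $\hat D^+(q)\le a$. Suppose further that $D^-_\sigma(q)<b\le a$. There are arbitrarily small $\rho$ with $K_\sigma(\rho,q)\le\rho^{-b}$. Take $\delta=\rho^{1-a+b}\ge\rho$ and split the integral at $\rho$. The right side of \eqref{hardy} is then $O(\rho^{1-a}/\delta+\rho^{-b})=O(\rho^{-b})$. Hence $\hat D^-(q)\le b/(1-a+b)$.
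\end{proof}

Formula \eqref{lowerhat} has the same form as the classical bound for the box dimensions of a cut-out subset of the line in terms of its gaps \cite[Sect.~3.2]{falconer}. The next inequality is a convexity property that mixes the two families.

\begin{proposition}\label{proptwo}
Let $p<r\le0$, $0<\lambda<1$ and $q=(1-\lambda)p+\lambda r$. Then
\[
(1-\lambda)(1-p)D^+_\tau(p)+\lambda(1-r)D^+_\mu(r)\ \ge\ (1-q)\min\{1,\hat D^+(q)\}.
\]
\end{proposition}

\begin{proof}
If $D^+_\mu(r)\ge1$, then $D^+_\tau(p)\ge D^+_\tau(r)\ge1$ by Proposition~\ref{propone}, and the left side is at least $1-q$. So assume $D^+_\mu(r)<1$. Then $D^+_\mu(r)=\hat D^+(r)$, by Lemma~\ref{lempack} and Proposition~\ref{propone} with $\sigma=\mu$.

Use the notation \eqref{defZ} with $\sigma=\tau$, but now define $m_i(\veps)$ as the integral over the smaller ball $B_{\delta/2}(z_i)$. Inequality \eqref{mink} holds with the mean taken over $(0,\delta/2)$, and we still have $Z(\veps,p)\le\Gamma_\tau(\veps,p)$.

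For $\veps<\delta/2$, choose a maximal $(\veps/4)$-packing $B_{i1},\dots,B_{iN_i}$ with centres in $B_{\delta/2}(z_i)$. These balls lie in $B_\delta(z_i)$, and their doubles cover $B_{\delta/2}(z_i)\cap\supp\mu$. By \eqref{kac}, the integral of $\tau_\veps$ over each double is at most one, so $m_i(\veps)\le N_i$. Since $t\mapsto t^r$ is convex and non-increasing,
\[
\sum_j\mu(B_{ij})^r\ge N_i(\mu_i/N_i)^r\ge\mu_i^r\,m_i(\veps)^{1-r}.
\]
Thus $Z(\veps,r)\le S(\veps/4,r)$, and H\"older's inequality gives
\[
Z(\veps,q)\le\Gamma_\tau(\veps,p)^{1-\lambda}S(\veps/4,r)^\lambda .
\]
If the left side of the asserted inequality is smaller than some $H<1-q$, this bound is at most $\veps^{-H}$ for small $\veps$. Then \eqref{mink} yields $S(\delta,q)=O(\delta^{-H})$.
\end{proof}

\section{Short Returns and Dimensions Larger than One}\label{secshort}

An orbit that crosses a ball in many small steps must either take a very long time or make many short returns. To quantify this, we join each point of a backward orbit to the nearest of the points that precede it. The use of edge lengths of a tree to bound a dimension is reminiscent of \cite{kls}.

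\begin{lemma}\label{lemtree}
Let $q\le0$, $s=1-q$ and $\gamma,\eta>0$. Put $W(\veps)=\int\tau_\veps^{\,s+\gamma+\eta}\,\tau_{2\veps}^{-\gamma}\,d\mu$. There is a constant $C=C(s,\gamma,\eta)$ such that, for all $\delta>0$,
\[
S(\delta,q)^{1/(s+\gamma)}\le C\sum_{j\ge0}2^{-j}\,W(2^{-j}\delta)^{1/(s+\gamma)} .
\]
\end{lemma}

\begin{proof}
The natural extension provides a stationary ergodic process $(y_t)_{t\ge0}$ with marginal $\mu$ and $Ty_{t+1}=y_t$. For $t\ge1$, let $\pi(t)$ be the largest $u<t$ that minimizes $|y_t-y_u|$, and let $\ell_t$ be the minimum. Put $\ell_0=\infty$ and $\veps_j=2^{-j}\delta$. Define
\[
U_j(t)=\mathbf 1\{\tau_{\veps_j}(y_t)>t\}\;\tau_{\veps_j}(y_t)^{s-1+\gamma+\eta}\,\tau_{2\veps_j}(y_t)^{-\gamma}.
\]
Each $y_t$ has law $\mu$, so $\mathbb E\sum_{t\ge0}U_j(t)=W(\veps_j)$.

Let $B=B_\delta(z)$ belong to a $\delta$-packing. Almost surely there is a first $t$ with $y_t\in B_{\delta/2}(z)$. Follow the chain $t,\pi(t),\pi^2(t),\dots$ as long as it is defined and its points stay in $B$, and let $I_B$ be the set of these indices. The chain either reaches the index $0$ or leaves $B$, so $\sum_{t\in I_B}\ell_t\ge\delta/2$.

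For $j\ge1$ let $I_{B,j}=\{t\in I_B:\veps_j\le\ell_t<2\veps_j\}$. Let $I_{B,0}$ consist of the least $t\in I_B$ with $\ell_t\ge\delta$, if there is one. With $m_{B,j}=\#I_{B,j}$ we have
\begin{equation}\label{quarter}
\sum_{j\ge0}2^{-j}m_{B,j}\ge1/4 .
\end{equation}
Let $\mathcal E_B$ be the event that $\#\{u\le t:y_u\in B\}\le2\mu(B)(t+1)$ for all $t\ge0$. By the maximal ergodic inequality, its probability is at least $1/2$. We claim that, on $\mathcal E_B$,
\begin{equation}\label{claim}
\mu(B)^q\,m_{B,j}^{s+\gamma}\le C\sum_{t\in I_{B,j}}U_j(t).
\end{equation}

Let $t_1<\dots<t_m$ be the elements of $I_{B,j}$, with $m\ge1$. Since $\ell_{t_i}\ge\veps_j$, on $\mathcal E_B$ we have
\[
\tau_{\veps_j}(y_{t_i})\ge t_i+1\ge i/(2\mu(B)).
\]
For $j=0$ this proves \eqref{claim}, because $m=1$ and $\tau_{2\veps}\le\tau_\veps$. For $j\ge1$ we have $t_i\ge1$ and $\tau_{2\veps_j}(y_{t_i})\le t_i-\pi(t_i)$. The intervals $(\pi(t_i),t_i]$ are disjoint, as they come from a single chain. Hence the numbers $x_i=(t_i-\pi(t_i))\,t_i^{-1-\eta/\gamma}$ have sum at most $c=\sum_{t\ge1}t^{-1-\eta/\gamma}$. By convexity of $x^{-\gamma}$,
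\[
\sum_{i>m/2}U_j(t_i)\ge\Big(\frac m{4\mu(B)}\Big)^{s-1}\sum_{i>m/2}x_i^{-\gamma}
\ge\Big(\frac m{4\mu(B)}\Big)^{s-1}\Big(\frac m2\Big)^{1+\gamma}c^{-\gamma}.
\]
This proves \eqref{claim}.

The sets $I_B$ of different balls are disjoint. Therefore
\[
\mathbb E\sum_B\mathbf 1_{\mathcal E_B}\,\mu(B)^q\,m_{B,j}^{s+\gamma}\le C\,W(\veps_j).
\]
Finally, apply Minkowski's inequality to \eqref{quarter}, with exponent $s+\gamma$ and the measure $\mathbb E\sum_B\mathbf 1_{\mathcal E_B}\mu(B)^q(\,\cdot\,)$. The total mass of this measure is at least $\frac12\sum_B\mu(B)^q$.
\end{proof}

\begin{proposition}\label{propthree}
Let $p<q\le0$ and $r>1$, and put
\begin{equation}\label{kappa}
\kappa=\frac{(q-p)(r-1)}{(1-q)(r-p)} .
\end{equation}
Then $(1+\kappa)D^+_\tau(p)-\kappa D^-_\tau(r)\ge\min\{1+\kappa,\hat D^+(q)\}$.
\end{proposition}

\begin{proof}
Write $a=D^+_\tau(p)$, $b=D^-_\tau(r)$ and $s=1-q$. We may assume $a<\infty$. The number $\gamma=\kappa s$ solves $\frac{s+\gamma}{1-p}+\frac\gamma{r-1}=1$. So for $0<\gamma<\kappa s$ and small $\eta>0$, H\"older's inequality gives
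\[
W(\veps)\le K_\tau(\veps,p)^{s+\gamma+\eta}K_\tau(2\veps,r)^{-\gamma}.
\]
If $(s+\gamma+\eta)a-\gamma b<H<s+\gamma$, then $W(\veps)=O(\veps^{-H})$. The series in Lemma~\ref{lemtree} then converges, and $S(\delta,q)=O(\delta^{-H})$. Hence
\[
(s+\gamma+\eta)a-\gamma b\ge\min\{s+\gamma,\ s\hat D^+(q)\}.
\]
Let $\eta\to0$, then $\gamma\to\kappa s$, and divide by $s$.
\end{proof}

\section{The Complete Picture: Main Theorems, Comments and Examples}\label{secmain}

\begin{theorem}\label{thmain}
Every ergodic system on a compact subset of $\R^n$ satisfies the following relations, in addition to \eqref{old1} and \eqref{old2}.
\begin{itemize}
\item[(a)] For $q\le0$,
\begin{equation}\label{new1}
D^+_\tau(q)\ge\min\{1,D^+_\mu(q)\}.
\end{equation}
\item[(b)] For $p<r\le0$, $0<\lambda<1$ and $q=(1-\lambda)p+\lambda r$,
\begin{equation}\label{new2}
(1-\lambda)(1-p)D^+_\tau(p)+\lambda(1-r)D^+_\mu(r)\ge(1-q)\min\{1,D^+_\mu(q)\}.
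\end{equation}
\item[(c)] If $q\le0$ and $D^+_\tau(q)<1$, then $D^-_\mu(q)\le D^-_\tau(q)\big/\big(1-D^+_\tau(q)+D^-_\tau(q)\big)$.
\item[(d)] For $p<q\le0$ and $r>1$, with $\kappa$ as in \eqref{kappa},
\begin{equation}\label{new3}
(1+\kappa)D^+_\tau(p)-\kappa D^-_\tau(r)\ge\min\{1+\kappa,D^+_\mu(q)\}.
\end{equation}
\item[(e)] If $d^+\le1$, in particular if $n=1$, then for every grid
\[
D^+_\tau(0)=\Delta^+_\tau(\theta,0)=\Delta^+_\mu(\theta,0)=D^+_\mu(0)=d^+ .
\]
The hypothesis holds whenever $D^+_\tau(0)<1$ or $D^+_\mu(0)<1$. If $d^-=d^+<1$, the four lower dimensions also have this value.
\item[(f)] If $D^+_\tau(q)=D^-_\tau(q)=a$ for all real $q$, then $D^+_\mu(q)=D^-_\mu(q)=a$ for all real $q$.
\end{itemize}
\end{theorem}

\begin{proof}
Statements (a)--(d) follow from Propositions \ref{propone}--\ref{propthree} and Lemma~\ref{lempack}.

Proposition~\ref{propone} and \eqref{old2} give $\min\{1,d^+\}\le D^+_\sigma(0)\le d^+$, which proves (e) for upper dimensions. If $d^\pm=d<1$, then \eqref{lowerhat} becomes $d(1-d)\le(1-d)D^-_\sigma(0)$, which proves the rest.

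In (f), we have $a\le n$. For fixed $q\le0$, $\kappa$ tends to infinity as $p\to-\infty$ and $r\to\infty$, so \eqref{new3} gives $D^+_\mu(q)\le a$. For $q>0$, \eqref{old1} gives $D^-_\mu(q)\ge a$. Monotonicity extends both bounds to all $q$.
\end{proof}

We now ask whether anything is missing. For functions $f,g:\R\to[0,\infty]$, put
\[
F(q)=(1-q)f(q),\qquad G(q)=(1-q)g(q)\qquad(q\le1).
\]
Call the pair $(f,g)$ \emph{admissible} in dimension $n$ if it satisfies the following conditions.
\begin{itemize}
\item[(A1)] $f$ and $g$ are non-increasing, $f(0)\le n$, $g(0)\le n$, and $F$ and $G$ are convex.
\item[(A2)] $(q-1)f(q)/q$ is non-decreasing on $(-\infty,0)$ and on $(1,\infty)$, and $(q-1)g(q)$ is non-decreasing on $(1,\infty)$.
\item[(A3)] $g(q)\le f(q)$ for $q>0$. The same holds at $q=0$, unless $f(0)\ge1$ and $f=\infty$ on $(-\infty,0)$.
\item[(A4)] Inequalities \eqref{new1} and \eqref{new2} hold with $f,g$ in place of $D^+_\mu,D^+_\tau$.
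\end{itemize}
The first two conditions concern $f$ and $g$ separately. They imply that $f$ is either finite everywhere or infinite on all of $(-\infty,0)$.

\begin{theorem}\label{thcomplete}
Let $n\ge1$. A pair $(f,g)$ equals $(D^+_\mu,D^+_\tau)$ for some ergodic system on a compact subset of $\R^n$ if and only if it is admissible. The system can be chosen to be a homeomorphism of a Cantor set, topologically conjugate to an odometer.

For every admissible pair there is also an ergodic system in $\R^n$ with $D^+_\mu(q)=D^-_\mu(q)=f(q)$ and $D^+_\tau(q)=D^-_\tau(q)=g(q)$ for all $q<1$.
\end{theorem}

\begin{proof}[Proof of necessity]
Conditions (A1) and (A2) follow from Lemma~\ref{lemshape} and $D^+_\sigma(0)\le n$. Condition (A4) is contained in Theorem~\ref{thmain}. For $q>0$, (A3) is \eqref{old1}. If $f(0)<1$, or if $f$ is finite at some negative index, then $f(0)=d^+\ge g(0)$, by Theorem~\ref{thmain}(e) or Lemma~\ref{lempack} respectively. The existence statements are proved in Sect.~\ref{secproof}.
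\end{proof}

Some examples illustrate the two theorems. For $\alpha\ge\max\{\varphi,0\}$ define
\begin{equation}\label{defu}
u_{\varphi,\alpha}(q)=\frac{\max\{0,\varphi-\alpha q\}}{1-q}\quad(q<1),\qquad u_{\varphi,\alpha}(q)=0\quad(q\ge1).
\end{equation}

\emph{The threshold one is sharp.} The constant pairs $(f,g)=(x,y)$ with $1\le y\le x\le n$ are admissible. So are the pairs $(x,u_{x,\beta})$ with $0\le x\le n$ and $\beta\ge x$. Hence, for any fixed $q<0$ and $x\le n$, every finite $y\ge\min\{1,x\}$ is the value of $D_\tau(q)$ in a system with $D_\mu(q)=x$, both being true limits. The equality in (e) can fail for every value of $D_\mu(0)$ in $(1,n]$.

\emph{Equality on $(q_c,2)$.} For $\beta>1$, the pair $(1,u_{1,\beta})$ comes from a system on the line. All moments of its return times are finite, so $q_c=-\infty$. Yet $D^+_\tau(q)\ne D^+_\mu(q)$ for every $q\ne0$. Thus, for a general ergodic system on the line, the Grassberger--Jensen prescription gives the upper dimension at $q=0$ and at no other index.

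\emph{Inequality \eqref{new2} is needed.} Let $F(q)=\max\{(1-q)/2,-2q\}$ and $G(q)=\max\{(1-q)/2,(1-3q)/2\}$, with $f=g=1/2$ on $[1,\infty)$. This pair satisfies (A1)--(A3) and \eqref{new1}. It violates \eqref{new2} at $(p,q,r)=(-3/2,-1,-1/2)$.

\emph{Lower dimensions.} The rotation of a circle by a Liouville angle has $D^\pm_\mu\equiv1$ and $D^-_\tau\equiv0$. So \eqref{new1} is false for lower dimensions, and the strict inequality at the end of (e) cannot be relaxed. For translations of a torus, \eqref{new3} bounds the gap between the ordinary and uniform exponents of simultaneous approximation. Inequalities of that kind go back to Jarn\'\i k, and for translations the optimal one is known \cite{mm}.

\section{Conclusions}

Ergodicity alone bounds return time dimensions from below when $q\le0$. In cases (e) and (f) of Theorem~\ref{thmain} this justifies computing measure dimensions from return times without any mixing assumption. Theorem~\ref{thcomplete} describes all that ergodicity implies about the pair $(D^+_\mu,D^+_\tau)$ on $\R$, and about the pair of true limits on $(-\infty,1)$. Any further conclusion about these pairs, such as the equality conjectured in \cite{mantica} for typical systems, must use further hypotheses.

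We have not determined the joint range of the upper and lower dimensions, and we do not know whether \eqref{new3} is optimal. The two remaining sections contain the constructions.

\section{Six Families of Periodic Sequences}\label{seccycles}

A \emph{cycle} is a periodic sequence $Y:\Z\to[0,1]^n$. Values may repeat within a period. Choose $t$ uniformly modulo the period, and call the law of $Y(t)$ the \emph{mass}. Let $\psi^\mu_\rho(t)$ be the inverse mass of $B_\rho(Y(t))$, and let $\psi^\tau_\rho(t)$ be the least $j\ge1$ with $|Y(t+j)-Y(t)|<\rho$. These define $\Gamma^Y_\sigma$ and $K^Y_\sigma$ as before.

Fix a finite set $Q\subset\R$ containing $0$ and $1$. We say that a pair of functions $(f_\mu,f_\tau)$ with values in $[0,\infty]$ \emph{reaches} the number $y$ at $(\sigma_0,q_0)$ if the following holds. For every $\eta>0$ there is $C\ge1$ such that, for every $\delta\in(0,1)$, some cycle $Y$ satisfies
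\begin{align}
K^Y_\sigma(\rho,q)&\le C\rho^{-f_\sigma(q)-\eta}\qquad(\sigma=\mu,\tau;\ q\in Q;\ 0<\rho<1),\label{U}\\
K^Y_{\sigma_0}(\delta,q_0)&\ge C^{-1}\delta^{-y+\eta}.\label{L}
\end{align}
By monotonicity it suffices to treat a geometric sequence of values of $\delta$. Every pair reaches $0$, by a constant cycle. The property is preserved when the functions are increased on $Q$, and under limits of $y$ and of their values on $Q$.

A \emph{type} is a triple $(\varphi,\alpha,h)$ with $0\le\varphi\le n$ such that either $h=0$ and $\alpha>\varphi$, or $\alpha=\varphi>h>0$. Its \emph{profile} is
\[
w(q)=\max\{\varphi-\alpha q,-hq\}/(1-q),
\]
extended continuously to $q=1$. In the first case $w=u_{\varphi,\alpha}$. In the second, $w(q)=\varphi$ for $q\le1$ and $w(q)=\min\{\varphi,hq/(q-1)\}$ for $q>1$.

\begin{lemma}\label{lemcycles}
Let $q_0\in Q$. In (i) and (iv), $w$ is the profile of an arbitrary type $(\varphi,\alpha,h)$.
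\begin{itemize}
\item[(i)] If $\beta>\alpha$, the pair $(w,u_{\varphi,\beta})$ reaches $w(q_0)$ at $(\mu,q_0)$, and $u_{\varphi,\beta}(q_0)$ at $(\tau,q_0)$.
\item[(ii)] If $\varphi\le0\le\beta$, the pair $(0,u_{\varphi,\beta})$ reaches $u_{\varphi,\beta}(q_0)$ at $(\tau,q_0)$.
\item[(iii)] Let $0<c\le n$, $q_1>1$ and $q_1\ge q_0$. Let $w$ be the profile of $(c,c,c(q_1-1)/q_1)$. Put $\tilde w(q)=c$ for $q\le q_1$ and $\tilde w(q)=c(q_1-1)/(q-1)$ for $q>q_1$. Then $(w,\tilde w)$ reaches $c$ at $(\tau,q_0)$.
\item[(iv)] If $1<\alpha_0\le\beta_0$, the pair $(\max\{w,u_{1,\alpha_0}\},u_{1,\beta_0})$ reaches $w(q_0)$ at $(\mu,q_0)$.
\item[(v)] Let $1\le\varphi\le n$. Let $f_\mu=f_\tau=\infty$ for $q<0$, $f_\mu=f_\tau=0$ for $q>0$, $f_\mu(0)=1$ and $f_\tau(0)=\varphi$. Then $(f_\mu,f_\tau)$ reaches $\varphi$ at $(\tau,0)$.
\item[(vi)] Let $0\le\varphi<1<\alpha$ and $0<\lambda\le1$. Put $\varphi'=\lambda\varphi+1-\lambda$ and $\alpha'=\lambda\alpha+1-\lambda$. Assume $\varphi<\alpha_1\le\alpha$, $\alpha_1<\beta_1\le\beta'$, $\alpha'\le\beta'$ and $q_0<0$. Then
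\[
\big(\max\{u_{\varphi,\alpha_1},u_{\varphi,\alpha},u_{\varphi',\alpha'}\},\ \max\{u_{\varphi,\beta_1},u_{\varphi',\beta'}\}\big)
\]
reaches $u_{\varphi,\alpha}(q_0)$ at $(\mu,q_0)$.
\end{itemize}
\end{lemma}

\begin{proof}
We use expansions of length $N$ in a large base $M$. Terms $o(1)$ tend to zero as $M\to\infty$, uniformly in $N$ and $\rho$. Constants $C$ may depend on $M$ and $q$, but not on $N$ or $\rho$. The constants implied by $\asymp$ are also independent of $M$. Given $\eta$, one first fixes $M$ and then lets $N$ vary.

Except in (v), the functions in the statement are continuous at $q=1$, and the estimates below are not restricted to $q\in Q$. By monotonicity in $q$ we may therefore omit $q=1$. For a function that vanishes near $1$ we may omit all $q\ge1$.

Given a type and $\beta\ge\alpha$, let $V$ consist of the first $b=\min\{M^n,\lfloor M^\varphi\rfloor+1\}\ge2$ elements of $\{0,\dots,M-1\}^n$ in lexicographic order. Give these \emph{digits} the weights
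\begin{equation}\label{weights}
m_0=\lceil M^{\beta-h}\rceil,\qquad m_v=\lceil M^{\beta-\alpha}\rceil\quad(v\ne0).
\end{equation}
Their sum is $R\asymp M^\beta$. Put $\nu_v=m_v/R$. Then $\sum_v\nu_v^q\asymp M^{-hq}+M^{\varphi-\alpha q}$, so
\[
H_q(\nu):=\frac{\log\sum_v\nu_v^q}{(1-q)\log M}=w(q)+o(1).
\]
A \emph{$k$-cube} is a half-open cube of the grid $M^{-k}\Z^n$. Given $\rho$, let $k$ be the least integer with $M^{-k}\le\rho$, or the length of the expansions if that is smaller. Suppose that $Y(t)=\sum_jM^{-j}v_j$ has independent digits with laws $\nu^{(j)}$. Values of $Y$ in the same $k$-cube are at distance less than $\rho$, so
\begin{equation}\label{digits}
K^Y_\mu(\rho,q)\le\prod_{j\le k}M^{H_q(\nu^{(j)})}.
\end{equation}
Equality holds at the finest scale of the expansion, where each ball centred at a value of $Y$ contains no other value.

\medskip\noindent\emph{(i) Slowly changing digits.}
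Divide $\{0,\dots,R-1\}$ into consecutive blocks of lengths $m_v$. Write $t\bmod R^N$ as $\sum_{j=1}^Nt_jR^{j-1}$, let $v_j$ be the label of the block containing $t_j$, and put $Y(t)=\sum_{j=1}^NM^{-j}v_j$. The digits are independent with law $\nu$, so \eqref{digits} gives both assertions about $K_\mu$.

Let $J\in\{0,\dots,N\}$ be maximal such that $t_1,\dots,t_J$ are each last in their block. Then $J\ge j$ has probability $(b/R)^j$. Adding $R^k$ to $t$ preserves the first $k$ digits. If $J<N$, adding $R^J$ preserves all digits. Hence $\psi^\tau_\rho\le R^{\min\{J,k\}}$, and for $q<1$,
\[
\Gamma^Y_\tau(\rho,q)\le\sum_{j=0}^k(bR^{-q})^j .
\]
If $J=N$, the time until the next visit to $Y(t)$ is $R^N-\sum_j(m_{v_j}-1)R^{j-1}$. This is at least $R^{N-1}$, because $m_v\le R-1$. Thus $\Gamma^Y_\tau(M^{-N},q)\ge C^{-1}(bR^{-q})^N$. Since $bR^{-q}=M^{\varphi-\beta q+o(1)}$ and $K^Y_\tau\ge1$, both assertions about $K_\tau$ follow.

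\medskip\noindent\emph{(ii) A rare long wait.}
Put $x=\delta e_1$, where $e_1,\dots,e_n$ is the standard basis. Put $A=\lceil\delta^{-\beta}\rceil$ and $A'=\lceil\delta^{\varphi-\beta}\rceil\ge A$. One period consists of $A$ zeros, then $x$, then $A'$ copies of the pair $0,x$. Both points have mass at least $1/3$. For $\rho>\delta$ all return times are one. For $\rho\le\delta$ they are at most two, except for one per period, which equals $A+1$. So $\Gamma^Y_\tau(\rho,q)\asymp1+\delta^{-(\varphi-\beta q)}$ for $\rho\le\delta$ and $q<1$.

\medskip\noindent\emph{(iii) Prescribed short returns.}
Let $M=2^m$, $l=\lfloor mc\rfloor$ and $l_0=\lfloor mc(q_1-1)/q_1\rfloor$. The binary word $0^{l_0}$ and the words of length $l$ that do not begin with it form a complete prefix code. Assign distinct digits $v$ to these words, of which there are at most $M^n$, and let $\nu_v=2^{-\text{length}}$. Again $H_q(\nu)=w(q)+o(1)$.

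Read $N$ codewords from the binary expansion of $t\bmod2^{lN}$, starting at the least significant bit, and put $Y_0(t)=\sum_{j=1}^NM^{-j}v_j$. The digits are independent with law $\nu$. The times with given $v_1,\dots,v_k$ form one residue class modulo $(\nu_{v_1}\cdots\nu_{v_k})^{-1}\le M^{ck}$.

Put $\delta=M^{-N}/2$ and $A=\lceil\delta^{-c(q_1-1)}\rceil$. After each term $x$ of $Y_0$ insert $x+\delta e_1$. In the resulting sequence, write every $A$-th term twice. This gives $Y$. Each of its values has mass comparable to that of the point of $Y_0$ it came from, so \eqref{digits} holds up to a constant. Also $\psi^\tau_\rho\le4M^{ck}$.

The probability that $\psi^\tau_\rho=1$ is at least $1/4$ for $\rho>\delta$, and at least $1/(A+1)$ for all $\rho$. So $\Gamma^Y_\tau(\rho,q)\ge\frac14\rho^{c(q_1-1)}$ for $q>1$, which completes \eqref{U}. Outside a fraction $1/(A+1)$ of the times, $\psi^\tau_\delta\ge(\nu_{v_1}\cdots\nu_{v_N})^{-1}$. Since $w(q_1)=c$,
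\[
\Gamma^Y_\tau(\delta,q_1)\le A^{-1}+C\Big(\sum_v\nu_v^{q_1}\Big)^N\le C\delta^{c(q_1-1)-o(1)} .
\]
This is \eqref{L} at $q_1$, and hence at $q_0$.

\medskip\noindent\emph{(iv) A tour in small steps.}
Let $V'=\{0,1\}^n\cup\{ie_j:0\le i<M,\ 1\le j\le n\}$. Give $0$ the weight $\lceil M^{\beta_0}\rceil$, and the other elements of $V'$ the weight $\lceil M^{\beta_0-\alpha_0}\rceil$. The total is $R'\asymp M^{\beta_0}$, and the resulting law $\nu'$ has $H_q(\nu')=u_{1,\alpha_0}(q)+o(1)$.

On $V$ use \eqref{weights} with $\beta=\max\{\alpha,\alpha_0\}$. Add the elements of $V'\setminus V$, with weight $\lceil M^{\beta-\alpha}\rceil$ if $\varphi\ge1$ and $\lceil M^{\beta-\alpha_0}\rceil$ if $\varphi<1$. Call the new law $\nu$. Its total weight $R$ still satisfies $R\asymp M^\beta$.

If $\varphi\ge1$, the added digits do not change the order of $\sum\nu_v^q$. If $\varphi<1$, they add $O(M^{1-\alpha_0q})$. This is negligible for $q>1$, because there $1-\alpha_0q<1-q\le(1-q)w(q)$. In both cases
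\[
w(q)-o(1)\le H_q(\nu)\le\max\{w(q),u_{1,\alpha_0}(q)\}+o(1).
\]

Put $N'=MN$. Consider the law of $\sum_{j=1}^{N'}M^{-j}v_j$, where the digits are independent, the first $N$ with law $\nu$ and the rest with law $\nu'$. Its support $E$ is connected in the nearest-neighbour graph of $M^{-N'}\Z^n$. This follows by induction on the number of digits, since each digit set is connected and contains $0$ and all the points $(M-1)e_j$.

Walk around a spanning tree of $E$. This takes fewer than $2\#E$ steps and visits each point at most $2n$ times. Insert pauses so that the number of occurrences of each point is $2n$ times the product of the weights of its digits. We obtain a cycle $Y$ with the required law and period $P=2nR^N(R')^{N'-N}$.

The upper bound for $K_\mu$ is \eqref{digits}. For $\rho>M^{-N'}$ all return times are one. For smaller $\rho$ and $q<1$,
\[
\Gamma^Y_\tau(\rho,q)\le1+2\#E\,P^{-q}\le1+CM^{N'(1-\beta_0q+o(1))}.
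\]
This proves \eqref{U}.

For \eqref{L} take $\delta=M^{-N-1}$. On the event $v_{N+1}=(1,\dots,1)$, the ball $B_\delta(Y(t))$ lies in the $N$-cube of $Y(t)$. This event is independent of $v_1,\dots,v_N$, so $\Gamma^Y_\mu(\delta,q)\ge C^{-1}(\sum_v\nu_v^q)^N$ for $q<1$. For $q>1$, the mass of the ball is at most $3^n$ times the largest mass among its $N$-cube and the adjacent ones. This gives $\Gamma^Y_\mu(\delta,q)\le C(\sum_v\nu_v^q)^N$. In both cases $K^Y_\mu(\delta,q)\ge C^{-1}M^{NH_q(\nu)}$.

\medskip\noindent\emph{(v) Rapidly decreasing masses.}
Take the set $E$ of (iv) for the given $\varphi$, and put $b_1=\#(V\cup V')\asymp M^\varphi$. List its points as $x_0=0,x_1,\dots,x_J$, each after the first being adjacent to an earlier one. In one period, $Y$ occupies $x_j$ for a single run of $A^{J-j}$ consecutive times. The run at $0$ comes first, and the runs at the other $b_1^N-1$ points of $E\cap M^{-N}\Z^n$ come last. Here $A\ge\max\{2,J\}$ is an integer so large that $JA^{-q}\le1$ for $q=1/2$ and for all positive $q\in Q$.

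For these $q$, when $q<1$, both partition functions are at most $\sum_j\mathrm{mass}(x_j)^q\le2$. For return times this uses Jensen's inequality and the fact that the gaps between visits to a set add up to the period. Monotonicity covers $q\ge1$.

At $q=0$, the same fact gives $\Gamma^Y_\tau(\rho,0)\le b_1^k$. We have $\Gamma^Y_\mu(\rho,0)\le1+J/A\le2$ for $\rho>M^{-N'}$, and $\Gamma^Y_\mu(\rho,0)\le\#E=M^{N'(1+o(1))}$ otherwise. This proves \eqref{U}.

At the end of each of the last $b_1^N-1$ runs, the return time at radius $M^{-N}$ is at least $A^J$, which is at least half the period. Hence $\Gamma^Y_\tau(M^{-N},0)\ge(b_1^N-1)/2$.

\medskip\noindent\emph{(vi) Light segments attached to a heavier set.}
Let $Y_0$ be the cycle of (i) for the type $(\varphi,\alpha_1,0)$ and the parameter $\beta_1$. Let $E$ be its set of $b^N$ values. Put
\[
\delta=M^{-N},\qquad m=\lceil\delta^{1-1/\lambda}\rceil,\qquad
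\veps=\frac\delta{2m}\asymp\delta^{1/\lambda},\qquad A=\lceil\veps^{\alpha'-\beta'}\rceil .
\]
A second cycle $Y_1$ treats the points $x\in E$ in turn. It walks from $x$ to $x+m\veps e_1$ and back to $x$ in steps of length $\veps$, pausing so as to spend a total time $2A$ at each of the $m$ new points. After the last $x$ it rests at $0$ for a time $\lceil\veps^{-\beta'}\rceil+R^N$. Its period $P$ satisfies
\[
\max\{\veps^{-\beta'},R^N\}\le P\le C\veps^{-\beta'-o(1)} .
\]
Put $Y(2t)=Y_0(t)$ and $Y(2t+1)=Y_1(t)$. The new points attached to one $x$ have total mass $mA/P$, which lies between $C^{-1}\delta^{\alpha+o(1)}$ and $C\delta^\alpha$. Let $q<1$, and let $k\le N$ be defined as for $Y_0$.

We first bound $\Gamma^Y_\mu$. The even times are covered by (i). The resting times contribute at most $C\rho^{-o(1)}$, since $\nu_0\asymp1$. The other times have frequency at most $C(bM^{-\alpha})^N\le C(bM^{-\alpha_1})^k$. If $\rho\ge\delta$, or if the point lies in $E$, its ball has mass at least $\frac12(\min_v\nu_v)^k$. Such times contribute at most $CM^{k(\varphi-\alpha_1q+o(1))}$.

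For $\rho<\delta$, a ball around a new point contains at least $C^{-1}\max\{1,\rho/\veps\}$ new points. The new points therefore contribute at most
\[
C\,\delta^{-(\varphi-\alpha q)-o(1)}\big(\delta/\max\{\rho,\veps\}\big)^{1-q}.
\]
Up to the error terms, this is $\delta^{-(\varphi-\alpha q)}$ at $\rho=\delta$ and $\veps^{-(\varphi'-\alpha'q)}$ for $\rho\le\veps$. In between, its logarithm is affine in $\log\rho$. This proves \eqref{U} for $\sigma=\mu$.

At even times, return times are at most twice those of $Y_0$. At odd times, for $\rho>\veps$, they are at most two, except at the jumps of $Y_1$. There are at most $b^N+1$ jumps per period, and each starts from a point of $E$. The cycle $Y_0$ visits the $k$-cube of that point within every $R^k$ steps. So the jumps contribute at most $C(b/R)^NR^{k(1-q)}\le C(bR^{-q})^k$ to $\Gamma^Y_\tau$. For $\rho\le\veps$, the odd times contribute at most
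\[
C+Cb^NmP^{-q}\le C+C\veps^{-(\varphi'-\beta'q)-o(1)} .
\]
This proves \eqref{U} for $\sigma=\tau$.

Finally, a ball of radius $\delta/4$ centred in the outer half of a segment contains only new points of that segment. Hence
\[
\Gamma^Y_\mu(\delta/4,q_0)\ge\tfrac12b^N(mA/P)^{q_0}\ge C^{-1}\delta^{-(\varphi-\alpha q_0)+o(1)},
\]
which is \eqref{L}.
\end{proof}

By taking limits, the strict inequalities involving the slopes $\alpha,\beta,\alpha_0,\alpha_1,\beta_1$ may be replaced by weak ones. We may also let $h\downarrow0$ in a type $(c,c,h)$, and $q_1\downarrow1$ in (iii). The limiting profile is then $c$ for $q\le1$ and $0$ for $q>1$. We use these limiting cases freely.

\section{Proof of Theorem \ref{thcomplete}}\label{secproof}

Let $(f,g)$ be admissible, and write $f_\mu=f$, $f_\tau=g$.

\subsection{Part a, where each value is reached by a family of cycles}

\begin{proposition}\label{propreach}
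For every finite $Q\ni0,1$, every $q_0\in Q$ and $\sigma=\mu,\tau$, the pair $(f,g)$ reaches every finite number $y\le f_\sigma(q_0)$ at $(\sigma,q_0)$.
\end{proposition}

\begin{proof}
We begin with a way of choosing lines. Let $H$ be $F$ or $G$, let $q_0<1$, and let $0\le z\le H(q_0)$ be finite. Consider the line through $(q_0,z)$ with slope $-\beta$, where
\begin{equation}\label{slope}
\beta=\max\Big\{\frac{z-H(q)}{q-q_0}:q\in Q,\ q_0<q\le1\Big\}\ \ge\ \frac z{1-q_0}.
\end{equation}
It lies below $H$ on $Q\cap(q_0,1]$ and meets $H$ at one of these points. By convexity it also lies below $H$ on $(-\infty,q_0]$.

For $q_0=0$, denote the number \eqref{slope} by $a_H(z)$. It is at least $z$ and increases with $z$. By (A3), $a_F(z)\le a_G(z)$ when both are defined.

\medskip\noindent\emph{Case 1: $\sigma=\tau$ and $q_0\ge1$.}
We may assume $c=g(q_0)>0$. Use Lemma~\ref{lemcycles}(iii) with $q_1=q_0$. Since $c\le f(q_0)$, conditions (A1) and (A2) give $w\le f$ and $\tilde w\le g$.

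\medskip\noindent\emph{Case 2: $\sigma=\tau$ and $q_0<1$.}
Suppose first that $q_0\le0$ and $g(0)>f(0)$. By (A3), $f(0)\ge1$ and $f=\infty$ on $(-\infty,0)$. Also $G(0+)\le F(0)<G(0)$, so convexity forces $g=\infty$ on $(-\infty,0)$. For $q_0=0$ use (v) with $\varphi=g(0)$. For $q_0<0$ use (ii) with $\varphi=0$ and $\beta$ large.

Otherwise, assuming as we may that $y\ge0$, let $\varphi-\beta q$ be the line given by \eqref{slope} for $H=G$ and $z=(1-q_0)y$. Then $u_{\varphi,\beta}\le g$ on $Q$ and $u_{\varphi,\beta}(q_0)=y$. If $\varphi\le0$, use (ii).

If $\varphi>0$, note that $\varphi\le F(0)$. This is clear when $g(0)\le f(0)$. When $q_0>0$, it holds because the line lies below $G\le F$ on $(0,q_0)$. Put $\alpha=a_F(\varphi)\le a_G(\varphi)\le\beta$, and use (i) with the type $(\varphi,\alpha,0)$.

\medskip\noindent\emph{Case 3: $\sigma=\mu$.}
We first choose a possibly limiting type $(\varphi,\alpha,h)$ whose profile satisfies $w\le f$ on $Q$ and $w(q_0)\ge y$. Write $L(q)=\varphi-\alpha q$.
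\begin{itemize}
\item If $q_0\ge1$, we may assume $c=f(q_0)>0$. Take $(c,c,c(q_0-1)/q_0)$.
\item If $q_0<1$ and $F$ is finite near $q_0$, take $h=0$ and let $L$ be a supporting line of $F$ at $q_0$. Then $\varphi\le F(0)$ and $\alpha\ge\max\{\varphi,0\}$. Also $\varphi\ge0$. This is clear for $q_0\ge0$. For $q<q_0<0$, (A2) gives $L(q)/|q|\le F(q)/|q|\le L(q_0)/|q_0|$, which implies it.
\item Otherwise $q_0\le0$ and $f=\infty$ on $(-\infty,0)$. Take $(F(0),a_F(F(0)),0)$ if $q_0=0$, and $(0,\alpha,0)$ with $\alpha$ large if $q_0<0$.
\end{itemize}

If $f(0)\ge1$, then $g(0)\ge1$ by (A4). Use (iv) with $\alpha_0=a_F(1)$ and $\beta_0=a_G(1)$.

From now on $f(0)<1$, so that $g(0)=f(0)$ by (A3) and (A4). If
\begin{equation}\label{below}
L\le G\quad\text{on }(-\infty,0],
\end{equation}
then we are done by (i) with $\beta=\max\{\alpha,a_G(\varphi)\}$. Condition \eqref{below} holds for $q_0\ge1$, because $c\le g(0)$. It also holds if $f=\infty$ on $(-\infty,0)$, because then \eqref{new2} with $r=0$ and $\lambda\to1$ forces $g=\infty$ there.

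It remains to treat finite $f$ and $q_0<1$. Then $F$ is continuous on $(-\infty,1]$. We claim:
\begin{itemize}
\item[$(*)$] A supporting line $\ell$ of $F$ at a point $r<1$ with $f(r)<1$ lies below $G$ on $(-\infty,0]$.
\end{itemize}
If $r>0$, then on $(-\infty,0]$ the line $\ell$ lies below a supporting line at $0$. So assume $r\le0$. On $[r,0]$ we have $G\ge F\ge\ell$ by \eqref{new1}. For $p<r$, apply \eqref{new2} with $\lambda$ so close to one that $f(q)<1$. It gives
\[
(1-\lambda)G(p)\ge F(q)-\lambda F(r)\ge\ell(q)-\lambda\ell(r)=(1-\lambda)\ell(p).
\]
This proves $(*)$, and with it \eqref{below} when $f(q_0)<1$.

Suppose finally that $f(q_0)\ge1$. Then $q_0<0$ and $\varphi<1<\alpha$. Let $q_*\in[q_0,0)$ be the largest solution of $f(q)=1$. Multiply $L$ by a constant slightly smaller than one, keeping the notation and the inequality $\alpha>1$. The constant tends to one at the end. Now $1-q-L(q)$ is positive at $q_*$ and at $1$, so we can define
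\[
\lambda=\max_{q_*\le q\le1}\frac{1-q-F(q)}{1-q-L(q)}\in(0,1].
\]
The maximum is attained at an interior point $r$, where $f(r)<1$. The line
\[
\lambda L(q)+(1-\lambda)(1-q)=\varphi'-\alpha'q
\]
lies below $F$ on $[q_*,1]$ and touches it at $r$. It also lies below $F$ for $q\le q_*$, where $F(q)\ge\max\{L(q),1-q\}$. By $(*)$ it lies below $G$ on $(-\infty,0]$. Use (vi) with
\[
\alpha_1=a_F(\varphi)\le\alpha,\qquad\beta_1=a_G(\varphi),\qquad\beta'=\max\{\alpha',a_G(\varphi')\}.
\]
Here $\alpha_1\le\beta_1\le\beta'$, since $\varphi\le\varphi'$. On $Q$, the three measure profiles in (vi) are at most $f$, and the two return time profiles are at most $g$.
\end{proof}

\subsection{Part b, where the cycles are nested in an odometer}

Let $Q_\infty$ be a countable dense set containing $0$, $1$ and all discontinuities of $f,g:\R\to[0,\infty]$. By monotonicity it suffices to identify the dimensions on $Q_\infty$. Choose a sequence $(\sigma_k,q_k)$ in which every element of $\{\mu,\tau\}\times Q_\infty$ occurs along an infinite arithmetic progression. Choose finite sets $Q_i\uparrow Q_\infty$ containing $0$ and $1$.

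Apply Proposition~\ref{propreach} with $Q_i$, $\eta=1/i$ and the values $\min\{i,f_\sigma(q)\}$, $q\in Q_i$. Let $C_i$ be the largest resulting constant. Let $i(k)\to\infty$ so slowly that $C_{i(k)}\le k$ for large $k$. Then for each $k$ and each choice of $\delta_k\in(0,1)$ there is a cycle $Y_k$ with the following property. For fixed $\sigma$ and $q\in Q_\infty$, and all large $k$,
\begin{align}
K^{Y_k}_\sigma(\rho,q)&\le k\,\rho^{-f_\sigma(q)-1/i(k)}&&(0<\rho<1),\label{Uk}\\
K^{Y_k}_\sigma(\delta_k,q)&\ge k^{-1}\delta_k^{-\min\{i(k),f_\sigma(q)\}+1/i(k)}&&\text{if }(\sigma_k,q_k)=(\sigma,q).\label{Lk}
\end{align}
When $q_k\notin Q_{i(k)}$ we take $Y_k$ constant. Let $P_k\ge2$ be a period of $Y_k$.

Start with $a_1=1/2$. Given $a_k$, make the following choices in order.
\begin{enumerate}
\item Put $\delta_k=(a_k/(2k))^k$ and choose $Y_k$.
\item Choose $0<\veps_k\le a_k\delta_k/2$ such that $(k+1)P_1\cdots P_k\le\log(1/(2\veps_k))$.
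\item Choose $0<\xi_k\le\veps_k/(2P_k)$ such that $Z_k(t)=a_kY_k(t)+\xi_kte_1$ is injective on $\{0,\dots,P_k-1\}$. Let $\gamma_k$ be the least distance between its values.
\item Put $a_{k+1}=\min\{\veps_k,\gamma_k\}/8$.
\end{enumerate}
Let $\Omega=\prod_k\{0,\dots,P_k-1\}$, with the uniform product measure and the odometer map, which adds one with carry. Put $\Phi(\omega)=\sum_kZ_k(\omega_k)$. The terms with index larger than $k$ sum to a point of a fixed cube of side $4a_{k+1}=\min\{\veps_k,\gamma_k\}/2$.

This has two consequences. If $\omega$ and $\omega'$ first differ at index $j$, then $|\Phi\omega-\Phi\omega'|\ge\gamma_j/2\ge a_{j+1}$. If they agree before index $k$, then $|\Phi\omega-\Phi\omega'|$ differs from $a_k|Y_k(\omega_k)-Y_k(\omega'_k)|$ by at most $\veps_k$. In particular $\Phi$ is a homeomorphism onto a Cantor set $X$, and we use it to transport the map and the measure.

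An iterate of the odometer preserves the first $k-1$ coordinates exactly when its order is $jP_1\cdots P_{k-1}$ for an integer $j$. It then adds $j$ to $\omega_k$ modulo $P_k$. Therefore
\begin{align*}
K_\sigma(\veps,q)&\le P_1\cdots P_{k-1}\,K^{Y_k}_\sigma(\veps/2,q)\qquad(2\veps_k\le\veps<2\veps_{k-1}),\\
K_\sigma(a_k\delta_k/2,q)&\ge K^{Y_k}_\sigma(\delta_k,q).
\end{align*}
In the first line $kP_1\cdots P_{k-1}\le\log(1/\veps)$, so \eqref{Uk} gives $D^+_\sigma(q)\le f_\sigma(q)$. In the second, $\log(2k/a_k)=k^{-1}\log(1/\delta_k)$, so \eqref{Lk} gives $D^+_\sigma(q)\ge f_\sigma(q)$. This proves the first existence statement.

\subsection{Part c, where the cycles are interlaced and the limits exist}

Keep \eqref{Uk} and \eqref{Lk}, but now take $\delta_k=e^{-k^2}$. Let $\Omega=\varprojlim\Z/j!\Z$, with Haar measure and the ergodic map $\omega\mapsto\omega+1$. Define $\hat Y_k:\Omega\to[0,2]^n$ by
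\[
\hat Y_k(\omega)=Y_k(\omega\bmod P_k)+e_1\sum_{j\ge P_k}c_j\,(\omega\bmod j!).
\]
The coefficients $c_j>0$ depend on $k$. We take them so small and so rapidly decreasing that $\hat Y_k$ is injective, and that the tails $r_j=\sum_{i\ge j}c_i\,i!$ satisfy $r_{P_k}\le\delta_k/2$ and $j!\le\log(1/(2r_j))$.

Define $\psi^\sigma_\rho$ and $K_\sigma$ for $\hat Y_k$ as for a cycle. If $\rho\ge2r_{P_k}$, then $\psi^\sigma_\rho$ for $\hat Y_k$ is at most $\psi^\sigma_{\rho/2}$ for $Y_k$. If $2r_{j+1}\le\rho<2r_j$ with $j\ge P_k$, each ball contains the image of the residue class of its centre modulo $j!$, so $\psi^\sigma_\rho\le j!\le\log(1/\rho)$. Together with $r_{P_k}\le\delta_k/2$, this gives
\begin{equation}\label{hat}
K^{\hat Y_k}_\sigma(\rho,q)\le\max\{K^{Y_k}_\sigma(\rho/2,q),\log(1/\rho)\},\qquad
K^{\hat Y_k}_\sigma(\delta_k/2,q)\ge K^{Y_k}_\sigma(\delta_k,q).
\end{equation}

Put $l_k=2\lfloor\log_2k\rfloor+1$, so that $2^{l_k}\le2k^2$ and $\sum_{k\ge1}2^{-l_k}=1$. A binary prefix code with these lengths partitions $\Omega$, up to a null set, into residue classes $\Omega_k=t_k+2^{l_k}\Omega$. Define
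\[
\Phi(t_k+2^{l_k}\omega)=8^{-k}\big(3e_1+\hat Y_k(\omega)\big).
\]
The set $\Phi(\Omega_k)$ is at distance more than $8^{-k}$ from the images of the other classes, so $\Phi$ is injective. Let $X$ be the closure of its image, and transport the measure to $X$. Transport the map on the invariant set of full measure whose orbits stay in $\bigcup_k\Omega_k$, and let $T$ be the identity elsewhere.

The first return map to $\Omega_k$ takes time $2^{l_k}$ and acts as $\omega\mapsto\omega+1$. Hence, on $\Phi(\Omega_k)$, the function $\psi^\sigma_\veps$ is at most $2^{l_k}$ times the function $\psi^\sigma_{8^k\veps}$ of $\hat Y_k$. Equality holds when $\veps\le8^{-k}$.

Fix $\sigma$ and $q\in Q_\infty$ with $q<1$. Let $k_\veps=O(\log(1/\veps))$ be the least $k$ with $5\cdot8^{-k}<\veps$. An $\veps$-ball centred in any $\Phi(\Omega_k)$ with $k\ge k_\veps$ contains $\Phi(\Omega_{k_\veps})$, so there $\psi^\sigma_\veps\le2k_\veps^2$. By \eqref{hat}, for small $\veps$,
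\[
K_\sigma(\veps,q)\le2k_\veps^2\max\Big\{\log(1/\veps),\ \max_{k<k_\veps}K^{Y_k}_\sigma(\veps/2,q)\Big\}.
\]
Each fixed cycle contributes at most $P_k$. So \eqref{Uk} gives $D^+_\sigma(q)\le f_\sigma(q)$.

For the lower bound, given a small $\veps$, take the largest $k$ with $(\sigma_k,q_k)=(\sigma,q)$ and $8^{-k}\delta_k/2\ge\veps$. Indices with $(\sigma_k,q_k)=(\sigma,q)$ have bounded gaps, so $\log(1/\delta_k)=k^2\sim\log(1/\veps)$. Restricting the integral to $\Phi(\Omega_k)$ and using \eqref{hat}, we get
\[
\Gamma_\sigma(\veps,q)\ge(2k^2)^{-1}\,\Gamma^{Y_k}_\sigma(\delta_k,q).
\]
Now \eqref{Lk} gives $D^-_\sigma(q)\ge f_\sigma(q)$. This completes the proof of Theorem~\ref{thcomplete}. \qed

\begin{thebibliography}{99}

\bibitem{aacg} M. Abadi, V. Amorim, J.-R. Chazottes and S. Gallo, \emph{Return-time $L^q$-spectrum for equilibrium states with potentials of summable variation}, arXiv:1902.03441.

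\bibitem{barral} J. Barral, \emph{Inverse problems in multifractal analysis}, arXiv:1311.3895.

\bibitem{bs} L. Barreira and B. Saussol, \emph{Hausdorff dimension of measures via Poincar\'e recurrence}, Comm. Math. Phys. \textbf{219} (2001) 443--463.

\bibitem{bosh} M. Boshernitzan, \emph{Quantitative recurrence results}, Invent. Math. \textbf{113} (1993) 617--631.

\bibitem{caby} T. Caby, D. Faranda, G. Mantica, S. Vaienti and P. Yiou, \emph{Generalized dimensions, large deviations and the distribution of rare events}, arXiv:1812.00036.

\bibitem{cu} J.-R. Chazottes and E. Ugalde, \emph{Entropy estimation and fluctuations of hitting and recurrence times for Gibbsian sources}, Discrete Contin. Dyn. Syst. Ser. B \textbf{5} (2005) 565--586.

\bibitem{crs} A. Coutinho, J. Rousseau and B. Saussol, \emph{Large deviation for return times}, Nonlinearity \textbf{31} (2018) 5162--5179.

\bibitem{cr} N. Cuneo and R. Raqu\'epas, \emph{Large deviations of return times and related entropy estimators on shift spaces}, arXiv:2306.05277.

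\bibitem{falconer} K. Falconer, \emph{Techniques in Fractal Geometry}, Wiley (1997).

\bibitem{gt} F. Germinet and S. Tcheremchantsev, \emph{Generalized fractal dimensions on the negative axis for compactly supported measures}, Math. Nachr. \textbf{279} (2006) 543--570.

\bibitem{grass} P. Grassberger, \emph{Generalized dimensions of strange attractors}, Phys. Lett. A \textbf{97} (1983) 227--230.

\bibitem{hlmv} N. Haydn, J. Luevano, G. Mantica and S. Vaienti, \emph{Multifractal properties of return time statistics}, Phys. Rev. Lett. \textbf{88} (2002) 224502.

\bibitem{jensen} M. H. Jensen, L. P. Kadanoff, A. Libchaber, I. Procaccia and J. Stavans, \emph{Global universality at the onset of chaos: results of a forced Rayleigh--B\'enard experiment}, Phys. Rev. Lett. \textbf{55} (1985) 2798--2801.

\bibitem{kls} G. Kozma, Z. Lotker and G. Stupp, \emph{The minimal spanning tree and the upper box dimension}, Proc. Amer. Math. Soc. \textbf{134} (2006) 1183--1187.

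\bibitem{mantica} G. Mantica, \emph{The global statistics of return times: return time dimensions versus generalized measure dimensions}, J. Stat. Phys. \textbf{138} (2010) 701--727; arXiv:0907.4684.

\bibitem{mm} A. Marnat and N. Moshchevitin, \emph{An optimal bound for the ratio between ordinary and uniform exponents of Diophantine approximation}, Mathematika \textbf{66} (2020) 818--854.

\bibitem{petersen} K. Petersen, \emph{Ergodic Theory}, Cambridge University Press (1989).

\bibitem{saussol} B. Saussol, \emph{Recurrence rate in rapidly mixing dynamical systems}, Discrete Contin. Dyn. Syst. \textbf{15} (2006) 259--267.

\bibitem{stv} B. Saussol, S. Troubetzkoy and S. Vaienti, \emph{Recurrence, dimensions and Lyapunov exponents}, J. Stat. Phys. \textbf{106} (2002) 623--634.

\end{thebibliography}
\end{document}
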